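\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{stmB}{Statement B}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\psum}{\sideset{}{'}\sum}

\title[Primes in an arithmetic progression]{A short proof of the lower bound
for the second moment of primes in an arithmetic progression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the lower bound of Goldston and Y{\i}ld{\i}r{\i}m,
conditional on the Generalized Riemann Hypothesis, for the variance of primes
in short segments of one arithmetic progression. The primes are compared with
Ramanujan sums whose moduli exceed the length of the segment, and no singular
series appears. We recover all that the original argument proves, in a slightly
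wider range. For small moduli both arguments carry a secondary term of size
$\log\log x$, which the original statement omits and which we do not remove.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

The subject of this paper is the variance
\begin{equation}
I(x,h,q,a):=\int_x^{2x}\Big(\psi(y+h;q,a)-\psi(y;q,a)-\frac{h}{\phi(q)}\Big)^2dy,
\end{equation}
where $\psi(y;q,a)$ is the sum of the von Mangoldt function $\Lambda(n)$ over
$n\le y$ with $n\equiv a\pmod q$. Throughout,
\begin{equation}\label{range}
(a,q)=1,\qquad x\ge2,\qquad 1\le q\le h .
\end{equation}
The Generalized Riemann Hypothesis (GRH) enters only through the classical
estimate \cite[Theorem 13.7]{MV2}: for every character $\chi$ modulo $k$,
\begin{equation}\label{grh}
\sum_{n\le t}\Lambda(n)\chi(n)=\delta_\chi t+O\big(t^{1/2}(\log t)(\log kt)\big)
\qquad(t\ge2),
\end{equation}
where $\delta_\chi$ is $1$ if $\chi$ is principal and $0$ otherwise.

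Goldston \cite{G} obtained a lower bound of the expected order for $q=1$.
Goldston and Y{\i}ld{\i}r{\i}m \cite{GY1} extended it to the sum over all
reduced classes, with the following result (as quoted in \cite{GY2}).

\begin{thmA}
On GRH, if $\epsilon>0$ and $1\le h/q\ll x^{1/3}/(q^\epsilon\log^3x)$, then
\[
\sum_{\substack{a\bmod q\\(a,q)=1}}I(x,h,q,a)\ge
\frac{xh}{2}\log\frac{xq^3}{h^3}-O\big(xh(\log\log x)^3\big).
\]
\end{thmA}

For a single class, \"Ozl\"uk had an unconditional bound when
$q\le(\log x)^{1-\delta}$ and $h$ is at most a power of $\log x$ (see
\cite[Theorem B]{GY2}). Goldston and Y{\i}ld{\i}r{\i}m reached powers of $x$ in
\cite[Theorem 1]{GY2}, which asserts the following. (All references to
\cite{GY2} are to the arXiv version.)

\begin{stmB}
On GRH, if $\epsilon>0$ and $q\le h\le(xq)^{1/3-\epsilon}$, then
\begin{equation}\label{printed}
I(x,h,q,a)\ge\frac{xh}{2\phi(q)}\log\frac{xq}{h^3}
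-O\Big(\frac{xh}{\phi(q)}(\log\log3q)^3\Big).
\end{equation}
\end{stmB}

The proof given there yields slightly less than \eqref{printed}. Its final
inequality \cite[(4.37)]{GY2} has the main term $(xh/\phi(q))\log(Rq/h)$, and
the value chosen in \cite[(4.38)]{GY2} is
\begin{equation}\label{R}
R=\Big(\frac{x}{hq\log^4x}\Big)^{1/2},\qquad\text{so that}\qquad
\log\frac{Rq}{h}=\frac12\log\frac{xq}{h^3}-2\log\log x .
\end{equation}
When $q$ is small, say fixed, the error term of \eqref{printed} does not absorb
$2\log\log x$. A larger $R$ does not help, since multiplying $R$ by $K$ gains
$\log K$ in the main term and costs $O(K)$ in the error. We prove the theorem
with this term restored.

\begin{theorem}\label{main}
On GRH, for all $x,h,q,a$ satisfying \eqref{range},
\begin{equation}\label{result}
I(x,h,q,a)\ge\frac{xh}{2\phi(q)}\log\frac{xq}{h^3\log^4x}
-O\Big(\frac{xh}{\phi(q)}(\log\log3q)^3\Big),
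\end{equation}
with an absolute implied constant.
\end{theorem}

This is the inequality that the argument of \cite{GY2} establishes, now free of
the restriction $h\le(xq)^{1/3-\epsilon}$. In the range of Statement B it has
two immediate consequences.
\begin{enumerate}
\item[(i)] The bound \eqref{printed} holds exactly as printed whenever
$(\log\log3q)^3\gg\log\log x$, for instance when $q\ge\exp((\log x)^\delta)$
with any fixed $\delta>0$.
\item[(ii)] For every $q$, the bound \eqref{printed} holds with
$(\log\log x)^3$ in the error term, as in Theorem A. In particular
$I(x,h,q,a)\ge(\frac12-o(1))(xh/\phi(q))\log(xq/h^3)$, which is the form in which
Walker \cite[Theorem 1.12]{W} quotes the case $q=1$.
\end{enumerate}
For $q$ below the range in (i) we do not prove \eqref{printed} as printed, and
we know of no proof of it.

The argument of \cite{GY2} follows Goldston's method. It compares $\Lambda(n)$
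in mean square with
\[
\lambda_R(n)=\sum_{r\le R}\frac{\mu(r)}{\phi(r)}c_r(n),
\]
where $c_r$ is Ramanujan's sum. This function comes from Selberg's sieve and
was also used by Heath-Brown \cite{HB}. Four correlation sums are evaluated,
terms of size $xh^2/\phi^2(q)$ cancel, and the result depends on the secondary
term in an average of the twin prime singular series.

We keep from that work the mean square comparison, the level \eqref{R}, and the
idea of applying GRH in mean square over residue classes. The change is to
\emph{delete from $\lambda_R$ every $r\le h/q$ and every $r$ not coprime to
$q$}. Over short segments of the progression, the remaining Ramanujan sums have
mean zero, are nearly orthogonal, and have variances given by their diagonal
terms alone. So no main terms have to cancel. The singular series and its
average, the four correlation formulas, and the theorems of Hildebrand and
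Hooley used in \cite{GY2} all become unnecessary.

Related devices occur elsewhere. Discarding small denominators parallels the
passage to minor arcs in the work of Harper and Soundararajan \cite{HS} on the
Barban--Davenport--Halberstam variance. Centered moments are decomposed
according to denominators by Montgomery and Vaughan \cite{MV1} and by
Montgomery and Soundararajan \cite{MS}.

\section{Preliminaries}

Put $H=h/q\ge1$ and let $R$ be as in \eqref{R}. The main term of
\eqref{result} is then $(xh/\phi(q))\log(R/H)$. We may suppose that $x\ge3$ and
$R>H$, for otherwise $\log(R/H)$ is bounded above and \eqref{result} follows
from $I\ge0$. Thus
\begin{equation}\label{sizes}
qRH^{1/2}\log^2x=x^{1/2},\qquad h<qR\le x^{1/2}.
\end{equation}

A dash on a sum restricts it to $n\equiv a\pmod q$. For any sequence $\alpha$
and any step function $\beta$, the substitution $y=n-u$ in each term gives
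\begin{equation}\label{swap}
\int_x^{2x}\Big(\psum_{y<n\le y+h}\alpha(n)\Big)\beta(y)\,dy
=\int_0^h\ \psum_{x+u<n\le2x+u}\alpha(n)\beta(n-u)\,du .
\end{equation}

Our first lemma is the dual form of the familiar mean square bound for primes
in residue classes, which goes back to Tur\'an.

\begin{lemma}\label{primes}
Assume GRH. Let $f$ be a function on the integers with period $k\le x$, and put
$\|f\|^2=\sum_{n\bmod k}|f(n)|^2$. Then for $0\le u\le x$,
\[
\sum_{x+u<n\le2x+u}\Lambda(n)f(n)
=\frac{x}{\phi(k)}\sum_{\substack{n\bmod k\\(n,k)=1}}f(n)
+O\big(\|f\|\,x^{1/2}\log^2x\big).
\]
\end{lemma}

\begin{proof}
Since $|f(n)|\le\|f\|$, the powers of primes dividing $k$ contribute
$O(\|f\|\log^2x)$. On the reduced classes write
$f=\sum_{\chi\bmod k}\hat f(\chi)\chi$. By Cauchy's inequality and Parseval's
identity,
\[
\sum_\chi|\hat f(\chi)|\le\Big(\phi(k)\sum_\chi|\hat f(\chi)|^2\Big)^{1/2}\le\|f\|.
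\]
Now apply \eqref{grh} to each $\chi$. The coefficient of the principal
character is the mean of $f$ over the reduced classes, and this gives the main
term.
\end{proof}

With $e(t)=e^{2\pi it}$, Ramanujan's sum has the two expressions
\begin{equation}\label{ram}
c_r(n)=\sum_{\substack{b\bmod r\\(b,r)=1}}e(bn/r)=\sum_{d\mid(r,n)}d\,\mu(r/d).
\end{equation}
The first shows that $c_r(jm)=c_r(j)$ when $(m,r)=1$, and the second that
$c_r(1)=\mu(r)$. We write $\sigma(r)=\sum_{d\mid r}d$ and
$\sigma_{1/2}(r)=\sum_{d\mid r}d^{1/2}$, and $\delta_{rs}$ is Kronecker's
symbol. The next lemma collects standard orthogonality properties.

\begin{lemma}
Let $(rs,q)=1$, let $j$ be an integer and $u$ a real number, and let $J$ be a
set of at most $r$ consecutive integers. Then
\begin{align}
\psum_{x+u<n\le2x+u}c_r(n)c_s(n+jq)
&=\delta_{rs}\,\frac xq\,c_r(j)+O\big(\sigma(r)\sigma(s)\big),\label{orth}\\
\sum_{\substack{n\bmod r\\(n,r)=1}}c_r(n+jq)&=\mu(r)c_r(j),\label{reduced}\\
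\sum_{n\bmod r}\Big|\sum_{j\in J}c_r(n+jq)\Big|^2&\le r^2|J|.\label{norm}
\end{align}
\end{lemma}

\begin{proof}
For $d\mid r$ and $d'\mid s$, the conditions $n\equiv a\pmod q$, $d\mid n$,
$d'\mid n+jq$ define a residue class or the empty set. The number of solutions
in an interval of length $x$ is therefore $x$ times their density, plus $O(1)$.
By the second formula in \eqref{ram}, the sum in \eqref{orth} is thus
$Ax/q+O(\sigma(r)\sigma(s))$, where $A$ is the mean value of $c_r(n)c_s(n+jq)$
along the progression.

To find $A$ we use the first formula. The term $e(bn/r+b'(n+jq)/s)$ has mean
zero along the progression unless $qb/r+qb'/s$ is an integer. Both fractions
are in lowest terms, so this requires $r=s$ and $b\equiv-b'\pmod r$. Hence
$A=\delta_{rs}c_r(jq)=\delta_{rs}c_r(j)$.

The sum in \eqref{reduced} equals
$\sum_{(b,r)=1}e(bjq/r)c_r(b)=\mu(r)c_r(j)$.

By Parseval's identity the sum in \eqref{norm} equals
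$r\sum_{(b,r)=1}|\sum_{j\in J}e(bjq/r)|^2$. Extending this to all $b$ modulo
$r$ gives $r^2|J|$, because the numbers $jq$ are distinct modulo $r$.
\end{proof}

\section{The choice of the auxiliary function and some arithmetic sums}

Let $\cR$ be the set of squarefree $r$ with $H<r\le R$ and $(r,q)=1$. We shall
approximate
\[
F(y):=\psum_{y<n\le y+h}\Lambda(n)-\frac{h}{\phi(q)}
\]
by
\begin{equation}\label{G}
G(y):=\frac{q}{\phi(q)}\sum_{r\in\cR}\frac{\mu(r)}{\phi(r)}G_r(y),
\qquad\text{where}\quad G_r(y):=\psum_{y<n\le y+h}c_r(n).
\end{equation}
Both $\int FG$ and $\int G^2$ will be expressed through the single quantity
\begin{equation}\label{M}
M:=\frac{q}{\phi(q)}\sum_{r\in\cR}\frac{V_r}{\phi^2(r)},
\qquad\text{where}\quad V_r:=\sum_{|j|<H}\Big(1-\frac{|j|}{H}\Big)c_r(j).
\end{equation}
The next lemma is the reason for the condition $r>H$: beyond that point $V_r$
is well approximated by its term $j=0$.

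\begin{lemma}\label{V}
For $r>1$ we have $V_r=\phi(r)+O\big(H^{1/2}\sigma_{1/2}(r)\big)$.
\end{lemma}

\begin{proof}
By the second formula in \eqref{ram},
\[
V_r=\phi(r)+\sum_{d\mid r}\mu(r/d)T_d,\qquad
T_d=2d\sum_{1\le m<H/d}\Big(1-\frac{md}{H}\Big).
\]
Here $T_d$ is a lower Riemann sum, with step $d$, for
$2\int_0^H(1-t/H)\,dt=H$. Hence $0\le H-T_d\le\min(H,2d)\le(2dH)^{1/2}$. Since
$\sum_{d\mid r}\mu(r/d)=0$, we may replace $T_d$ by $T_d-H$, and the lemma
follows.
\end{proof}

\begin{lemma}\label{sums}
We have
\begin{gather}
\sum_{r\in\cR}\frac{\sigma(r)}{\phi(r)}\ll R,\qquad
\sum_{r\in\cR}\frac{\sigma_{1/2}(r)}{\phi^2(r)}\ll H^{-1/2},\label{upper}\\
\sum_{r\in\cR}\frac1{\phi(r)}
=\frac{\phi(q)}{q}\log\frac RH+O\big((\log\log3q)^2\big).\label{harm}
\end{gather}
\end{lemma}

\begin{proof}
For squarefree $r$, both $\sigma(r)/\phi(r)$ and
$r^{3/2}\sigma_{1/2}(r)/\phi^2(r)$ are at most
$w(r):=\prod_{p\mid r}(1+9p^{-1/2})$. Expanding this product gives
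$\sum_{r\le t}w(r)\le t\prod_p(1+9p^{-3/2})\ll t$. The first bound in
\eqref{upper} follows at once, and the second on summing over the ranges
$2^iH<r\le2^{i+1}H$.

For \eqref{harm} we use the usual convolution, as in Hildebrand \cite{Hi}, but
crude bounds are enough. Let $g$ be the multiplicative function with
\[
g(p)=-1\quad(p\mid q),\qquad
g(p)=\frac1{p-1},\quad g(p^2)=-\frac p{p-1}\quad(p\nmid q),
\]
and $g=0$ at all other prime powers. Then $\sum_{d\mid r}g(d)$ equals
$r/\phi(r)$ if $r$ is squarefree and coprime to $q$, and vanishes otherwise.
Also $\sum_{m\le t/d}1/m=\log t+O(\log2d)$ for all $t,d\ge1$, even when the sum
is empty. Therefore
\[
\sum_{r\in\cR}\frac1{\phi(r)}
=\sum_{d\ge1}\frac{g(d)}d\sum_{H/d<m\le R/d}\frac1m
=\sum_{d\ge1}\frac{g(d)}d\Big(\log\frac RH+O(\log2d)\Big).
\]
The Euler products give $\sum g(d)/d=\phi(q)/q$ and
$\sum|g(d)|/d\ll q/\phi(q)$. Writing $\log d=\sum_{p^\nu\|d}\log p^\nu$, we see
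that the error is
\[
\ll\Big(\sum_{d\ge1}\frac{|g(d)|}d\Big)
\Big(1+\sum_{p,\,\nu}\frac{|g(p^\nu)|\log p^\nu}{p^\nu}\Big)
\ll\frac q{\phi(q)}\Big(1+\sum_{p\mid q}\frac{\log p}p\Big).
\]
Each of the last two factors is $\ll\log\log3q$. Indeed, Mertens' estimates
cover the primes $p\le\log3q$, and the sum of $(\log p)/p$ over the larger
prime divisors of $q$ is at most $1$.
\end{proof}

Lemmas \ref{V} and \ref{sums}, with $q/\phi(q)\ll\log\log3q$, give
\begin{equation}\label{Mvalue}
M=\log\frac RH+O\big((\log\log3q)^3\big).
\end{equation}

\section{The proof of the theorem}

For $0<u\le h$ let $J_u$ be the set of integers $j$ with $-u<jq\le h-u$. It
consists of at most $\lceil H\rceil$ consecutive integers, so $|J_u|\le2H$, and
$|J_u|\le r$ for every $r\in\cR$. For $n\equiv a\pmod q$ we have
\begin{equation}\label{shift}
G_r(n-u)=\sum_{j\in J_u}c_r(n+jq).
\end{equation}
A given $j$ lies in $J_u$ for a set of $u$ of measure $\max(0,h-|j|q)$, whence
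\begin{equation}\label{fejer}
\int_0^h\sum_{j\in J_u}c_r(j)\,du=hV_r .
\end{equation}

\begin{proposition}\label{GG}
For $r,s\in\cR$,
\[
\int_x^{2x}G_r(y)G_s(y)\,dy
=\delta_{rs}\,\frac{xh}{q}\,V_r+O\big(hH\sigma(r)\sigma(s)\big).
\]
\end{proposition}

\begin{proof}
By \eqref{swap} and \eqref{shift} the integral equals
\[
\int_0^h\sum_{j\in J_u}\ \psum_{x+u<n\le2x+u}c_r(n)c_s(n+jq)\,du .
\]
Apply \eqref{orth} to the inner sum, and then \eqref{fejer}.
\end{proof}

\begin{proposition}\label{FG}
On GRH, for $r\in\cR$,
\[
\int_x^{2x}F(y)G_r(y)\,dy
=\frac{xh}{\phi(q)}\,\frac{\mu(r)}{\phi(r)}\,V_r
+O\big(h\sigma(r)(Hx)^{1/2}\log^2x\big).
\]
\end{proposition}

\begin{proof}
Since $r>1$, formula \eqref{swap} with $\beta=1$ and formula \eqref{orth} with
$s=1$ give $\int_x^{2x}G_r\,dy\ll h\sigma(r)$. The constant $h/\phi(q)$ in $F$
is at most $x^{1/2}$ by \eqref{sizes}, so its contribution lies within the
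stated error. By \eqref{swap} and \eqref{shift}, the rest of $F$ contributes
\[
\int_0^h\sum_{x+u<n\le2x+u}\Lambda(n)f_u(n)\,du,
\]
where $f_u(n)=\sum_{j\in J_u}c_r(n+jq)$ if $n\equiv a\pmod q$, and $f_u(n)=0$
otherwise.

The function $f_u$ has period $qr\le x$. The classes modulo $qr$ that are
congruent to $a$ modulo $q$ run once through the classes modulo $r$, and
reduced classes correspond to reduced classes. So \eqref{reduced} and
\eqref{norm} give
\[
\sum_{\substack{n\bmod qr\\(n,qr)=1}}f_u(n)=\mu(r)\sum_{j\in J_u}c_r(j),
\qquad\|f_u\|\le r(2H)^{1/2}.
\]
By Lemma \ref{primes},
\[
\sum_{x+u<n\le2x+u}\Lambda(n)f_u(n)
=\frac{x\mu(r)}{\phi(q)\phi(r)}\sum_{j\in J_u}c_r(j)
+O\big(r(Hx)^{1/2}\log^2x\big).
\]
Integrating over $u$ by means of \eqref{fejer}, and using $r\le\sigma(r)$, we
obtain the proposition.
\end{proof}

It remains to sum Propositions \ref{GG} and \ref{FG} with the coefficients in
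\eqref{G}. The first bound in \eqref{upper}, followed by \eqref{sizes}, gives
\begin{align*}
\int_x^{2x}G^2\,dy
&=\frac{xh}{\phi(q)}M+O\Big(\frac{q^2}{\phi^2(q)}\,hHR^2\Big)
=\frac{xh}{\phi(q)}\big(M+O(1)\big),\\
\int_x^{2x}FG\,dy
&=\frac{xh}{\phi(q)}M+O\Big(\frac{q}{\phi(q)}\,hR(Hx)^{1/2}\log^2x\Big)
=\frac{xh}{\phi(q)}\big(M+O(1)\big).
\end{align*}
Since $F^2\ge2FG-G^2$, we conclude that
\[
I(x,h,q,a)=\int_x^{2x}F^2\,dy\ge\frac{xh}{\phi(q)}\big(M-O(1)\big),
\]
and Theorem \ref{main} follows from \eqref{Mvalue}. \qed

\begin{thebibliography}{10}

\bibitem{G} D. A. Goldston, \emph{A lower bound for the second moment of primes
in short intervals}, Expo. Math. \textbf{13} (1995), 366--376.

\bibitem{GY1} D. A. Goldston and C. Y. Y{\i}ld{\i}r{\i}m, \emph{Primes in short
segments of arithmetic progressions}, Canad. J. Math. \textbf{50} (1998),
563--580.

\bibitem{GY2} D. A. Goldston and C. Y. Y{\i}ld{\i}r{\i}m, \emph{On the second
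moment for primes in an arithmetic progression}, arXiv:math/0004149; published
in Acta Arith. \textbf{100} (2001), 85--104.

\bibitem{HS} A. J. Harper and K. Soundararajan, \emph{Lower bounds for the
variance of sequences in arithmetic progressions: primes and divisor
functions}, Q. J. Math. \textbf{68} (2017), 97--123; arXiv:1602.01984.

\bibitem{HB} D. R. Heath-Brown, \emph{The ternary Goldbach problem}, Rev. Mat.
Iberoamericana \textbf{1} (1985), 45--59.

\bibitem{Hi} A. Hildebrand, \emph{\"Uber die punktweise Konvergenz von
Ramanujan-Entwicklungen zahlentheoretischer Funktionen}, Acta Arith.
\textbf{44} (1984), 109--140.

\bibitem{MS} H. L. Montgomery and K. Soundararajan, \emph{Primes in short
intervals}, Comm. Math. Phys. \textbf{252} (2004), 589--617.

\bibitem{MV1} H. L. Montgomery and R. C. Vaughan, \emph{On the distribution of
reduced residues}, Ann. of Math. (2) \textbf{123} (1986), 311--333.

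\bibitem{MV2} H. L. Montgomery and R. C. Vaughan, \emph{Multiplicative Number
Theory I. Classical Theory}, Cambridge University Press, 2007.

\bibitem{W} A. Walker, \emph{Correlations of sieve weights and distributions of
zeros}, arXiv:2101.04418.

\end{thebibliography}

\end{document}
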